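\documentclass[fleqn,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{On disjoint matchings in cubic graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a cubic graph on $n$ vertices, possibly with multiple edges, let $\nu_k$
be the largest size of a union of $k$ matchings. Mkrtchyan, Petrosyan and
Vardanyan proved that $\nu_2\geq\frac45n$ and $\nu_3\geq\frac76n$. We obtain
both bounds, together with $\nu_1\geq\frac25n$ and $\nu_2+\nu_3\geq2n$, from
one short induction that quotes no other theorem. For connected cubic graphs
it gives $\nu_3\geq\frac{5n-2}{4}$. The remaining inequality of these authors,
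$\nu_2\leq\frac{n+2\nu_3}{4}$, follows from a direct count.
\end{abstract}

\section{Introduction}

All graphs below are finite and undirected. Multiple edges are allowed and
loops are not. A graph is \textit{cubic} if all its degrees equal three, and
\textit{subcubic} if they are at most three. A \textit{bridge} is an edge whose
deletion increases the number of components. We write $n=|V(G)|$ and
$m=|E(G)|$, and we omit the argument $G$ of a parameter when the graph is clear.

By Shannon's theorem \cite{Shannon}, four matchings always cover the edges of a
cubic graph, while deciding whether three suffice is NP-complete \cite{Holyer}.
This leads one to ask how much can be covered by fewer than four. For a
positive integer $k$ put
\[
\nu_k=\max\{|H_1|+\dots+|H_k| : H_1,\dots,H_k
\text{ are pairwise disjoint matchings of }G\}.
\]

For $k=1$, Nishizeki \cite{Nishizeki} showed that connected cubic graphs
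satisfy $\nu_1\geq\frac{5n-2}{12}$. The cases $k=2,3$ were studied by Albertson
and Haas \cite{AH} and by Steffen \cite{Steffen04}. The main theorem of
Mkrtchyan, Petrosyan and Vardanyan \cite{MPV} says that every cubic graph
satisfies
\begin{equation}\label{Bounds}
\nu_1\geq\frac25n,\qquad \nu_2\geq\frac45n,\qquad \nu_3\geq\frac76n.
\end{equation}
They take the first bound from \cite{Nishizeki}, and reach the other two
through a long analysis of subdivisions of cubic pseudo-graphs. Using systems
of paths and cycles in such subdivisions, they also prove
\begin{equation}\label{Mean}
\nu_2\leq\frac{n+2\nu_3}{4}.
\end{equation}

The shortest route to (\ref{Bounds}) that we know of is due to Hambardzumyan
and Mkrtchyan \cite{HM}. They deduce the bounds on $\nu_2$ and $\nu_3$ from
(\ref{Mean}), from $\nu_2\geq\frac23\nu_3$, and from the inequality
\begin{equation}\label{Sum}
\nu_2+\nu_3\geq2n
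\end{equation}
of Aslanyan, Mkrtchyan, Petrosyan and Vardanyan \cite{AMPV}. The proof of
(\ref{Sum}) uses Petersen's $2$-factor theorem for $2$-connected graphs and a
depth-first search tree for the others. In each case two subgraphs are built,
and a further argument is needed to $3$-edge-color one of them.

The bound on $\nu_3$ also follows from a result of Kami\'nski and Kowalik
\cite{KK}, which rests on a theorem of Rizzi \cite{Rizzi}, and from the
structure of optimal colorings described by Fouquet and Vanherpe \cite{FV}.
Combined with $\nu_2\geq\frac23\nu_3$, however, it gives only
$\nu_2\geq\frac79n$.

Our purpose is to derive (\ref{Bounds}) from a single statement: three
matchings can cover all but at most $\frac12(m-n+1)$ edges of a connected
subcubic graph (Lemma \ref{TheLemma}). Its proof deletes a bridge or a vertex,
and the only tool is an exchange of two colors along a path. It needs neither
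(\ref{Mean}), nor (\ref{Sum}), nor any theorem on matchings or factors, and
(\ref{Sum}) comes out as a by-product. The individual steps are known, and are
credited in Section \ref{Aux}. What we add is the use of the cyclomatic number
$m-n+1$ to pay for them. We are not aware of an earlier statement of the lemma.

Sections \ref{Aux}--\ref{Main} contain complete proofs of
(\ref{Bounds})--(\ref{Sum}). Section \ref{Extremal}, on which nothing else
depends, determines the cases of equality in (\ref{Bounds}) and (\ref{Sum}).

\section{Some auxiliary results}\label{Aux}

A \textit{coloring} of a graph assigns the colors $1,2,3$ to some of its edges
so that adjacent edges never have the same color. The color classes are three
disjoint matchings, so the least possible number of uncolored edges is
\[
r=m-\nu_3.
\]
A coloring that attains it is \textit{optimal}. The parameters $r$ and $\nu_k$
are additive over components. Observe that a coloring can always be extended to
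an edge that is adjacent to at most two other edges.

The first proposition is the averaging step used in \cite{Steffen04,HM}.

\begin{proposition}\label{Average}
Every graph satisfies $\nu_1\geq\frac13\nu_3$ and $\nu_2\geq\frac23\nu_3$.
\end{proposition}

\begin{proof}
Keep the largest class, or the two largest classes, of an optimal coloring.
\end{proof}

Part (a) of the second proposition is folklore. Part (b) is the recoloring
argument behind the known fact that a subcubic graph which becomes
$3$-edge-colorable after deleting $s$ vertices has $r\leq s$. See Steffen
\cite{Steffen98} and Fouquet and Vanherpe \cite{FV}, and the survey \cite{FMS}
for related work of Fiol and of Kochol.

\begin{proposition}\label{Deletion}
Let $G$ be a subcubic graph.
\begin{enumerate}
\item[(a)] If $e$ is a bridge, then $r(G)\leq r(G-e)$.
\item[(b)] If $v$ is a vertex of degree three, then $r(G)\leq r(G-v)+1$.
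\end{enumerate}
\end{proposition}

\begin{proof}
(a) In an optimal coloring of $G-e$, each end of $e$ misses a color. The two
ends lie in different components. Permute the colors in one of these components
so that both ends miss the same color, and give that color to $e$.

(b) Take an optimal coloring of $G-v$. Put back the three edges at $v$, but let
them end in three new vertices $v_1,v_2,v_3$ of degree one instead of $v$. Each
of these edges is now adjacent to at most two others, so we can color them one
after another.

Suppose that all three receive the same color, say $1$. Exchange the colors $1$
and $2$ on the maximal path that starts at $v_1$ and is colored $1,2,1,\dots$.
The vertices $v_2$ and $v_3$ can lie on this path only as its other end, so one
of them does not lie on it. The edge at that vertex keeps color $1$, while the
edge at $v_1$ gets color $2$.

Thus we may assume that two of the three edges have different colors. Uncolor
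the third, and identify $v_1,v_2,v_3$ into $v$. This is a coloring of $G$ with
$r(G-v)+1$ uncolored edges.
\end{proof}

\section{The lemma}

Splitting a graph at a bridge costs no edge and preserves the total cyclomatic
number. Deleting a vertex of degree three from a bridgeless graph costs at most
one edge and lowers the cyclomatic number by two. The lemma puts these two
facts together.

\begin{lemma}\label{TheLemma}
Every connected subcubic graph $G$ satisfies $2r\leq m-n+1$.
\end{lemma}

\begin{proof}
We use induction on $n$ and distinguish three cases.

Case 1: $G$ has no vertex of degree three. (This includes $n=1$.)

Every edge is adjacent to at most two others, so $r=0$. Since $G$ is connected,
$m-n+1\geq0$.

Case 2: $G$ has a bridge $e$.

Let $G_1,G_2$ be the components of $G-e$, where $G_i$ has $n_i$ vertices and
$m_i$ edges. By Proposition \ref{Deletion}(a) and induction,
\[
2r\leq2r(G_1)+2r(G_2)\leq(m_1-n_1+1)+(m_2-n_2+1)=m-n+1.
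\]

Case 3: $G$ has no bridge and has a vertex $v$ of degree three.

Each component of $G-v$ receives at least two of the three edges at $v$, so
$G-v$ is connected. By Proposition \ref{Deletion}(b) and induction,
\[
2r\leq2r(G-v)+2\leq\bigl((m-3)-(n-1)+1\bigr)+2=m-n+1.
\]
This finishes the induction.
\end{proof}

Substituting $m=\frac32n$ and $r=m-\nu_3$, we obtain

\begin{corollary}\label{Connected}
Every connected cubic graph satisfies $\nu_3\geq\frac{5n-2}{4}$.
\end{corollary}

\section{The main results}\label{Main}

The idea of the first proof is that, except on six vertices, Corollary
\ref{Connected} provides three disjoint matchings of average size at least
$\frac25n$. All the bounds can be read off from these.

\begin{theorem}\label{MainTheorem}
Every cubic graph $G$ satisfies
\[
\nu_1\geq\frac25n,\qquad\nu_2\geq\frac45n,\qquad\nu_3\geq\frac76n,
\qquad\nu_2+\nu_3\geq2n.
\]
\end{theorem}

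\begin{proof}
By additivity we may assume that $G$ is connected. As $G$ is cubic, $n$ is even.

Case 1: $n=6$.

Corollary \ref{Connected} gives $\nu_3\geq7$. Rounding up in Proposition
\ref{Average}, we get $\nu_2\geq5$ and $\nu_1\geq3$, and the four inequalities
hold.

Case 2: $n\neq6$.

We claim that $\nu_3\geq\frac65n$. For $n\geq10$ this follows from Corollary
\ref{Connected}, because
\[
\frac{5n-2}{4}=\frac65n+\frac{n-10}{20}.
\]
For $n=4$ and $n=8$, rounding up in the corollary gives
$\nu_3\geq5>\frac{24}{5}$ and $\nu_3\geq10>\frac{48}{5}$, respectively. For
$n=2$ the graph consists of three parallel edges, and $\nu_3=3>\frac{12}{5}$.

Now Proposition \ref{Average} yields $\nu_1\geq\frac25n$ and
$\nu_2\geq\frac45n$. Moreover $\nu_3\geq\frac65n>\frac76n$, and
$\nu_2+\nu_3\geq\frac45n+\frac65n=2n$.
\end{proof}

\begin{remark}\label{Examples}
For connected cubic graphs, Corollary \ref{Connected} and Proposition
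\ref{Average} also give $\nu_2\geq\frac{5n-2}{6}$ and Nishizeki's bound
$\nu_1\geq\frac{5n-2}{12}$.

The corollary is attained infinitely often. Let $T$ be the triangle with one
edge doubled. Take a tree with $\ell\geq2$ leaves whose other $\ell-2$ vertices
have degree three, and identify each leaf with the vertex of degree two in its
own copy of $T$. The result is a cubic graph with $n=4\ell-2$. The four edges
of $T$ are pairwise adjacent, so $r\geq\ell=\frac{n+2}{4}$, and hence
$\nu_3=\frac{5n-2}{4}$. For $\ell=2,3$ we get the familiar extremal examples
(see \cite{MPV,HM}): a graph $S_6$ on six vertices and the Sylvester graph
$S_{10}$.
\end{remark}

We turn to (\ref{Mean}). It can be rewritten as $r\leq2(n-\nu_2)$, and in this
form Steffen proved it for bridgeless cubic graphs (\cite{Steffen04}; see also
\cite[Theorem 2.4]{FMS}). We claim no novelty for the count below, and include
it to show that bridges cause no difficulty.

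\begin{theorem}\label{MeanTheorem}
Every cubic graph satisfies $\nu_2\leq\frac{n+2\nu_3}{4}$.
\end{theorem}

\begin{proof}
Let $F$ be a union of two matchings with $|F|=\nu_2$, and let $d_F(v)\leq2$ be
the number of edges of $F$ at $v$. At each vertex $v$, mark all but one of the
$3-d_F(v)$ edges that are not in $F$. Altogether at most
$\sum_v(2-d_F(v))=2n-2\nu_2$ edges are marked. The edges outside $F$ that are
marked at neither end form a third matching. Therefore
\[
\nu_3\geq\frac32n-(2n-2\nu_2)=2\nu_2-\frac n2,
\]
which is the required inequality.
\end{proof}

\section{The extremal graphs}\label{Extremal}

In Remark 1 of the arXiv version of \cite{AMPV} it is conjectured that only two
connected cubic graphs attain equality in (\ref{Sum}). Following equality
through our induction confirms this.

\begin{lemma}\label{Equality}
If a connected subcubic graph $G$ satisfies $2r=m-n+1$, then each edge of $G$
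is a bridge or lies in a copy of $T$.
\end{lemma}

\begin{proof}
We repeat the induction of Lemma \ref{TheLemma}. In Case 1, equality means that
$G$ is a tree. In Case 2, equality holds for $G_1$ and $G_2$, and their bridges
are bridges of $G$.

In Case 3, equality holds for $G-v$. A copy of $T$ in $G-v$ would be joined to
the rest of $G$ by exactly one edge, which would be a bridge. So there is no
such copy, and by induction $G-v$ is a tree. Hence $m=n+1$ and $r=1$. As $G$ is
bridgeless, it consists of two vertices of degree three joined by three
internally disjoint paths.

Suppose that both ends of some edge $e$ have degree two. Lemma \ref{TheLemma}
gives $2r(G-e)\leq1$, so all edges of $G-e$ can be colored. The coloring
extends to $e$, contradicting $r=1$. Thus each of the three paths has length at
most two, and $G$ is a triple edge, $T$, $K_4$ minus an edge, or $K_{2,3}$. All
of these except $T$ have $r=0$, so $G=T$.
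\end{proof}

\begin{theorem}
Among connected cubic graphs, each of the equalities $\nu_1=\frac25n$ and
$\nu_2=\frac45n$ holds exactly for $S_{10}$, the equality $\nu_3=\frac76n$
exactly for $S_6$, and $\nu_2+\nu_3=2n$ exactly for $S_6$ and $S_{10}$.
\end{theorem}

\begin{proof}
By the proof of Theorem \ref{MainTheorem}, all four inequalities are strict
unless $(n,\nu_3)$ is $(6,7)$ or $(10,12)$. In both cases $2r=m-n+1$, so Lemma
\ref{Equality} applies. Each copy of $T$ is joined to the rest of the graph by
a single edge, so the copies are disjoint, and contracting them leaves a tree
whose leaves are these copies. The graph is therefore one of those in Remark
\ref{Examples}, namely $S_6$ or $S_{10}$.

For $S_6$ we have $\nu_3=7$, and Theorem \ref{MeanTheorem} gives $\nu_2\leq5$.
The graph $S_{10}$ has no perfect matching, since deleting its central vertex
leaves three odd components, so there $\nu_k\leq4k$. Together with Theorem
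\ref{MainTheorem}, this shows that $(\nu_1,\nu_2,\nu_3)$ equals $(3,5,7)$ for
$S_6$ and $(4,8,12)$ for $S_{10}$.
\end{proof}

\end{document}
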